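\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[french,english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{The kinetic eikonal equation without correctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bouin and Calvez on the Hamilton-Jacobi limit of the linear BGK equation with bounded velocities. The phase is compared with a test function separately for each velocity, and one integration in velocity then gives either viscosity inequality. No eigenproblem is solved, no corrector is built, and the singular momenta found by Caillerie need no separate treatment. The proof covers every dimension and every equilibrium. In this generality the original statement needs two corrections, which we make explicit.

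\begin{otherlanguage}{french}
\begin{center}\textbf{Résumé}\end{center}
\noindent\textbf{L'équation eikonale cinétique sans correcteur.}
Nous donnons une preuve courte du théorème de Bouin et Calvez sur la limite de Hamilton-Jacobi de l'équation BGK linéaire à vitesses bornées. La phase est comparée à une fonction test vitesse par vitesse, puis une intégration fournit chacune des deux inégalités de viscosité. La preuve vaut en toute dimension et pour tout équilibre, moyennant deux corrections de l'énoncé initial.
\end{otherlanguage}
\end{abstract}

\begin{otherlanguage}{french}
\section*{Version française abrégée}

Soit $\varphi^\eps$ la solution de l'équation \eqref{phase}. Nous montrons qu'elle converge vers la solution de viscosité de \eqref{HJ} pour toute vitesse située dans l'enveloppe convexe du support de $M$, et nous calculons sa limite pour les autres vitesses. La compacité découle de la formule probabiliste \eqref{rep}. Pour identifier la limite, on fixe une fonction test $\psi(t,x)$ et l'on note $m(v)$ le maximum de $\varphi^\eps(\cdot,v)-\psi$ sur une petite boule. L'équation, écrite au point où ce maximum est atteint, donne
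\[
1-\partial_t\psi-v\cdot\nabla_x\psi\ \geq\ e^{m(v)/\eps}\int_V M(v')\,e^{-m(v')/\eps}\,dv'\,.
\]
En passant à l'inverse puis en intégrant contre $M$, on élimine $m$ et l'on obtient l'inégalité de sous-solution. Le même calcul avec des minima donne celle de sur-solution.
\end{otherlanguage}

\section{Hyperbolic scaling and the limiting Hamilton-Jacobi equation}

Let $V\subset\R^n$ be a bounded set of velocities and $M$ a probability density on $V$. In the hyperbolic scaling, the linear BGK equation is
\[
\partial_t f^\eps+v\cdot\nabla_x f^\eps=\frac1\eps\left(M(v)\rho^\eps-f^\eps\right),\qquad \rho^\eps=\int_V f^\eps\,dv\,.
\]
As in Bouin and Calvez \cite{BC}, we write $f^\eps=Me^{-\varphi^\eps/\eps}$ and take an initial phase $\varphi_0\in W^{1,\infty}(\R^n)$ that does not depend on $v$. Let $D_v=\partial_t+v\cdot\nabla_x$ denote the derivative along characteristics. The phase solves, on $\R_+\times\R^n\times V$,
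\begin{equation}\label{phase}
1-D_v\varphi^\eps(t,x,v)=\int_V M(v')\,e^{\frac{\varphi^\eps(t,x,v)-\varphi^\eps(t,x,v')}{\eps}}\,dv'\,,\qquad \varphi^\eps(0,x,v)=\varphi_0(x)\,.
\end{equation}
Solutions are understood to be bounded, continuous, and $\mathcal C^1$ along characteristics.

The right-hand side of \eqref{phase} is $\rho^\eps e^{\varphi^\eps/\eps}$. Taking inverses and integrating against $M$, we find that $\int_V M/(1-D_v\varphi^\eps)\,dv=1$ for every $\eps>0$. If the limit $\varphi^0$ is independent of $v$, one therefore expects the kinetic eikonal equation
\begin{equation}\label{eik}
\int_V\frac{M(v)}{1-\partial_t\varphi^0-v\cdot\nabla_x\varphi^0}\,dv=1\,.
\end{equation}
Our proof repeats this computation with a test function. To solve \eqref{eik} for the time derivative, set
\begin{equation}\label{defH}
I(h,p)=\int_V\frac{M(v)\,dv}{(1+h-v\cdot p)_+}\,,\qquad H(p)=\inf\{h\in\R\ :\ I(h,p)\leq1\}\,,
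\end{equation}
where $1/0=+\infty$ and the integral is taken with respect to the measure $M\,dv$. Let $S$ be the support of this measure, $K$ the convex hull of $S$, and $R=\sup_V|v|$.

\begin{theorem}\label{main}
Let $V$ be bounded, $M\in L^1(V)$ a probability density, and $\varphi_0\in W^{1,\infty}(\R^n)$. As $\eps\to0$, the phase $\varphi^\eps$ converges locally uniformly in $(t,x)$, and uniformly in $v\in V\cap K$, to a function $\varphi^0(t,x)$. This function is the unique bounded Lipschitz viscosity solution of
\begin{equation}\label{HJ}
\partial_t\varphi^0+H(\nabla_x\varphi^0)=0\quad\text{in }(0,\infty)\times\R^n\,,\qquad \varphi^0(0,\cdot)=\varphi_0\,.
\end{equation}
The denominator $1+H(p)-v\cdot p$ is positive for $M\,dv$-almost every $v$, and for every $v$ in the interior of $K$. On the whole of $V$, the phase converges in the same sense to
\begin{equation}\label{allv}
\min_{0\leq s\leq t}\left\{s+\varphi^0(t-s,x-sv)\right\}.
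\end{equation}
\end{theorem}

The proof uses two properties of $H$. First, $I(\cdot,p)$ is nonincreasing, and strictly decreasing where it is finite. Hence
\begin{equation}\label{mono}
I(h,p)\leq1\ \Longrightarrow\ H(p)\leq h\,,\qquad I(h,p)\geq1\ \Longrightarrow\ H(p)\geq h\,.
\end{equation}
Second, $H(0)=0$ and $I(h+R|p-q|,q)\leq I(h,p)$, so $H$ is finite and $R$-Lipschitz.

The assertion about the denominator is immediate. Monotone convergence gives $I(H(p),p)\leq1$, so the affine function $1+H(p)-v\cdot p$ is positive $M\,dv$-almost everywhere. It is then nonnegative on $K$ and positive in the interior of $K$.

If this function is positive on all of $S$, then $I(\cdot,p)$ is continuous near $H(p)$, and $I(H(p),p)=1$. Otherwise $H(p)=\mu(p)-1$, where $\mu(p)=\max_{v\in S}v\cdot p$. Thus $H$ is the Hamiltonian identified by Caillerie \cite{Cai}.

Let us compare Theorem \ref{main} with \cite[Theorem 1.1]{BC}. There it is taken for granted that, for each $p$, the equation $I(h,p)=1$ has a root whose denominator is positive on all of $V$. Suppose that this is so. By \eqref{mono} the root is $H(p)$, so \eqref{HJ} is equation \eqref{eik}. Moreover $I(\mu(p),p)\leq1$, so every $v\in V$ satisfies $v\cdot p<1+H(p)\leq1+\mu(p)$ for all $p$. Scaling $p$ gives $v\cdot p\leq\mu(p)$, that is, $V\subset K$. We thus recover every conclusion of \cite{BC}, with no symmetry assumption. Even when there is no root, Step 2 below shows that $\varphi^0$ solves \eqref{eik} in the viscosity sense for discontinuous equations, in which $I$ is replaced by its lower and upper semicontinuous envelopes.

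Two examples show why the statement of \cite{BC} must be corrected in general. In both, $\varphi_0(x)=c+p\cdot x$ on a large ball. For small $t$ and $|x|$, formula \eqref{rep} below shows that $\varphi^0-p\cdot x$ depends only on $t$, so $\varphi^0=c+p\cdot x-tH(p)$ there.

The first example is due to Caillerie \cite{Cai}. Let $M$ be uniform on the closed unit ball of $\R^3$ and let $|p|>3/2$. Then $I(|p|-1,p)=3/(2|p|)<1$ and $H(p)=|p|-1$. Hence \eqref{eik} fails as a pointwise identity, and the denominator vanishes at $v=p/|p|$.

For the second, take $V=[-2,2]$, $M=\frac12\mathbf 1_{[-1,1]}$ and $p=1$. Then $H(1)=\coth(1)-1<1$. At $v=2$ the limit \eqref{allv} equals $\varphi^0-t(1-H(1))$, so the limit does depend on $v$ outside $K$.

The earlier proofs rely on the perturbed test function method of Evans \cite{Ev89}, with a corrector taken from an eigenproblem in the velocity variable. In \cite{BC} this is preceded by four a priori estimates, proved one at a time. When the eigenvector is a singular measure, Caillerie \cite{Cai} gives further arguments for the two viscosity inequalities, one of them with an unbounded corrector. Bouin and Caillerie \cite{BCai} simplify this by using half-relaxed limits, and also allow a reaction term. They keep the corrector and the distinction between regular and singular momenta.

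Here the estimates come from one formula, and both viscosity inequalities come from one computation, valid for all momenta. From \cite{BC} we keep the scheme of compactness followed by uniqueness, and the argument showing that the limit is constant in $v$ on $S$. The probabilistic formula is classical and goes back to Kac \cite{Kac} for two velocities. Testing each component separately is the usual way to define viscosity solutions of weakly coupled systems; see Ishii and Shimano \cite{IS} for a continuum of components. To our knowledge, the elimination of the corrector in Step 2 is new for this problem.

Two extensions come at no extra cost.
\begin{enumerate}
\item The proof works for any probability measure with bounded support in place of $M\,dv$. This includes the telegraph model $\frac12(\delta_{-1}+\delta_1)$ mentioned in \cite{BC}.
\item In formula \eqref{rep}, changing $\varphi_0$ by at most $\delta$ on the ball $\overline B(x,Rt)$ changes $\varphi^\eps(t,x,v)$ by at most $\delta$. By approximation, the convergence extends to every continuous $\varphi_0$, with $\varphi^\eps$ defined by \eqref{rep}. The limit is a viscosity solution of \eqref{HJ} by stability.
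\end{enumerate}

\section{Proof of Theorem \ref{main}}

We replace $V$ by its closure and extend $M$ by zero, so that $V$ is compact and contains $S$. We write $z=(t,x)$ and denote by $L$ the Lipschitz constant of $\varphi_0$. The only result we quote from the theory of viscosity solutions is the standard uniqueness theorem: if $H$ is Lipschitz, then \eqref{HJ} has at most one bounded and uniformly continuous viscosity solution \cite{CEL}, \cite[Section 10.2]{EvBook}. Steps 1 and 2 are the whole proof when $V=S$, which is the case treated in \cite{Cai}.

\medskip
\noindent\textbf{Step 1. Representation formula and compactness.}

\begin{proposition}\label{lip}
Problem \eqref{phase} has a unique solution. It satisfies $\inf\varphi_0\leq\varphi^\eps\leq\sup\varphi_0$ and
\begin{equation}\label{est}
|\varphi^\eps(t,x,v)-\varphi^\eps(s,y,w)|\leq L\left(|x-y|+R|t-s|+t|v-w|\right).
\end{equation}
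\end{proposition}

\noindent\textbf{Proof.}
Consider a particle that starts with velocity $v$ and, at the jump times of a Poisson process of rate $1/\eps$, draws a new independent velocity with law $M\,dv$. Let $X_t^v$ be its displacement at time $t$. We use the same jump times and the same draws for all $v$, so that
\[
|X_t^v-X_s^w|\leq R|t-s|+t|v-w|\,.
\]
Define
\begin{equation}\label{rep}
\varphi^\eps(t,x,v)=-\eps\log\mathbb E\left[e^{-\varphi_0(x-X_t^v)/\eps}\right].
\end{equation}
The map $g\mapsto-\eps\log\mathbb E[e^{-g/\eps}]$ preserves order and commutes with the addition of constants. This gives all the stated bounds.

Let $u^\eps=e^{-\varphi^\eps/\eps}$ and $\rho^\eps=\int_V Mu^\eps\,dv$. Conditioning on the first jump, we obtain
\begin{equation}\label{duh}
u^\eps(t,x,v)=e^{-\frac{t+\varphi_0(x-tv)}{\eps}}+\frac1\eps\int_0^t e^{-\frac s\eps}\rho^\eps(t-s,x-sv)\,ds\,.
\end{equation}
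This is the Duhamel form of the linear equation $\eps D_vu^\eps=\rho^\eps-u^\eps$, which is \eqref{phase} multiplied by $u^\eps$. As $\rho^\eps$ is continuous, that equation holds at every point. Bounded solutions of \eqref{duh} are unique by Gronwall's lemma.
\hfill$\square$

\medskip
By the Arzelà-Ascoli theorem, any sequence $\eps\to0$ has a subsequence along which $\varphi^\eps$ converges locally uniformly on $\R_+\times\R^n\times V$ to some function $\varphi$. We work along this subsequence.

By \eqref{est}, the left-hand side of \eqref{phase} is at most $1+2LR$. If we had $\varphi(z,v)>\varphi(z,w)$ with $w\in S$, the right-hand side would tend to infinity, because every neighbourhood of $w$ has positive mass. Hence $\varphi(z,v)\leq\varphi(z,w)$ for all $v\in V$ and $w\in S$. In other words, there is a function $\varphi^0(z)$ such that
\begin{equation}\label{flat}
\varphi(z,\cdot)=\varphi^0(z)\ \text{ on }S\,,\qquad \varphi(z,\cdot)\leq\varphi^0(z)\ \text{ on }V\,.
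\end{equation}
It is bounded and Lipschitz, and $\varphi^0(0,\cdot)=\varphi_0$.

\medskip
\noindent\textbf{Step 2. The viscosity inequalities.}
\medskip

\noindent Let $\psi$ be of class $\mathcal C^1$, and suppose that $\varphi^0-\psi$ has a strict maximum at $z^0$ over a closed ball $B\subset(0,\infty)\times\R^n$ centred at $z^0$. Put $a=\partial_t\psi(z^0)$ and $p=\nabla_x\psi(z^0)$. For each $v\in S$ separately, let
\[
m^\eps(v)=\max_{z\in B}\left(\varphi^\eps(z,v)-\psi(z)\right),
\]
and let $z^\eps_v$ be a point where this maximum is attained. The function $m^\eps$ is continuous. Since $\varphi^\eps\to\varphi^0$ uniformly on $B\times S$ and the maximum at $z^0$ is strict, $z_v^\eps\to z^0$ uniformly in $v$. Given $\delta>0$, we can therefore fix $\eps$ so small that, for all $v\in S$, the point $z_v^\eps$ is interior to $B$ and
\[
|D_v\psi(z_v^\eps)-(a+v\cdot p)|\leq\delta\,.
\]
At this point we have $D_v\varphi^\eps(z^\eps_v,v)=D_v\psi(z^\eps_v)$ and, by the definition of $m^\eps$,
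\begin{equation}\label{diff}
\varphi^\eps(z_v^\eps,v)-\varphi^\eps(z_v^\eps,v')\geq m^\eps(v)-m^\eps(v')\qquad\text{for all }v'\in S\,.
\end{equation}
Equation \eqref{phase} at $(z_v^\eps,v)$ thus gives
\begin{equation}\label{key}
1-a+\delta-v\cdot p\ \geq\ Z\,e^{m^\eps(v)/\eps}\,,\qquad\text{where}\quad Z=\int_S M(v')\,e^{-m^\eps(v')/\eps}\,dv'\,.
\end{equation}
Take inverses and integrate against $M$:
\[
I(-a+\delta,p)\leq\frac1Z\int_S M(v)\,e^{-m^\eps(v)/\eps}\,dv=1\,.
\]
By \eqref{mono}, $a+H(p)\leq\delta$. Since $\delta$ is arbitrary, $\varphi^0$ is a subsolution of \eqref{HJ}.

At a strict minimum, define $m^\eps$ with minima. Then \eqref{diff} is reversed, and \eqref{key} becomes
\[
1-a-\delta-v\cdot p\ \leq\ Z\,e^{m^\eps(v)/\eps}\,.
\]
The right-hand side is positive, so we may replace the left-hand side by its positive part. Taking inverses and integrating gives $I(-a-\delta,p)\geq1$. By \eqref{mono}, $a+H(p)\geq-\delta$, and $\varphi^0$ is a supersolution.

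Hence $\varphi^0$ is the viscosity solution of \eqref{HJ}. By uniqueness it does not depend on the subsequence, and the whole family converges on $S$.

\medskip
\noindent\textbf{Step 3. Velocities outside the support of $M$.}
\medskip

\noindent Fix $(t,x,v)$ with $v\in V$, and let $\ell$ be the minimum in \eqref{allv}. Equation \eqref{phase} gives $D_v\varphi^\eps\leq1$. Integrating along the characteristic, passing to the limit and using \eqref{flat}, we get
\begin{equation}\label{flight}
\varphi(t,x,v)\leq s+\varphi^0(t-s,x-sv)\qquad\text{for }0\leq s\leq t\,.
\end{equation}
So $\varphi(t,x,v)\leq\ell$. On the other hand, $\rho^\eps=e^{-(\varphi^0+o(1))/\eps}$ locally uniformly, so \eqref{duh} gives $u^\eps(t,x,v)\leq(1+t/\eps)\,e^{-(\ell+o(1))/\eps}$. Hence $\varphi(t,x,v)=\ell$. In particular $\varphi$ does not depend on the subsequence, and the whole family converges on $V$.

Finally, for velocities in $S$, inequality \eqref{flight} reads $\varphi^0(t,x)\leq s+\varphi^0(t-s,x-sv)$. If $v=\sum_i\lambda_iv_i$ is a convex combination of points of $S$, we apply it successively with the velocities $v_i$ and the durations $\lambda_is$, and obtain the same inequality for $v$. For $v\in K$ the minimum in \eqref{allv} is therefore attained at $s=0$, and equals $\varphi^0(t,x)$.
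\hfill$\square$

\end{document}
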